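\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Meas}{\mathbf{Meas}}
\newcommand{\Sbs}{\mathbf{Sbs}}
\newcommand{\Ana}{\mathbf{Ana}}
\newcommand{\Qbs}{\mathbf{Qbs}}
\newcommand{\sfKer}{\mathbf{sfKer}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\SK}{\mathsf{S}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\dc}{\mathbin{;}}
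\newcommand{\kto}{\rightsquigarrow}

\title{The representability of s-finite kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{S-finite kernel, relative monad, loose-monad, Kleisli category, strong monad, quasi-Borel space, Borel equivalence relation}
\subjclass[2020]{18C15, 18C20, 28A35, 03E15, 68Q55}

\begin{document}

\begin{abstract}
We prove that the category of measurable spaces and s-finite kernels is not equivalent to the Kleisli category of any monad on the category of measurable spaces, answering a question of Staton. Our approach is to regard s-finite kernels as a monad in distributors, and to ask along which functors this monad is representable by a relative monad. We determine the measurable spaces at which it is representable. We also show that no strong monad on measurable spaces yields the s-finite kernels even between standard Borel spaces: a strong monad of measures containing an infinitely supported measure on $\N$ contains only subprobability measures. In the positive direction, we prove that s-finite kernels descend along the quotient by a Borel equivalence relation exactly when the relation is smooth. It follows that the s-finite kernels between analytic spaces form the Kleisli category of a monad relative to the inclusion into quasi-Borel spaces.
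\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Probability kernels are the Kleisli morphisms for a commutative monad on the category $\Meas$ of measurable spaces~\cite{Gir82}, and so are subprobability kernels~\cite{Pan99}. Neither class suffices for Bayesian inference, in which kernels are reweighted by likelihoods that may be unbounded. Staton~\cite{Sta17} showed that the appropriate class for this purpose consists of the \emph{s-finite} kernels, which are the countable sums of bounded kernels. They are closed under composition, satisfy Tonelli's theorem, and give a semantics to first-order probabilistic programs.

S-finiteness is a condition on a kernel as a whole, rather than on each of its values. It is therefore unclear whether the s-finite kernels into $Y$ are the measurable maps into some space of measures on $Y$. Staton has asked whether the category $\sfKer$ of s-finite kernels is the Kleisli category of a monad on $\Meas$~\cite{Sta17,Sta20}.

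We answer this question using a principle from Arkor and McDermott's theory of relative monads~\cite{AM24}. A category such as $\sfKer$ is always a monad in a weak sense: it is a monad in distributors, or \emph{loose-monad}. For a dense functor $j$, the monads relative to $j$ are exactly the loose-monads whose underlying distributor is representable along $j$. This has two consequences. First, the monad structure may be ignored, and the question becomes one about presheaves and the colimits they respect. Second, the question becomes one of a family, indexed by the functor $j$, so that we may locate the point at which representability is lost. Our results are as follows.

\begin{itemize}
\item The s-finite kernels into $Y$ are representable in $\Meas$ if and only if the $\sigma$-algebra of $Y$ is generated by a countable partition (Theorem~\ref{representable}). Moreover, $\sfKer$ is not equivalent, even as an abstract category, to the Kleisli category of a monad on $\Meas$ (Theorem~\ref{not-kleisli}).
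\item A strong monad of measures that contains an infinitely supported measure on $\N$ contains no measure of mass greater than $1$, whatever $\sigma$-algebras are chosen (Theorem~\ref{strong}). Hence no strong monad on $\Meas$ yields the s-finite kernels between standard Borel spaces (Corollary~\ref{no-strong}).
\item There is a kernel between standard Borel spaces that is not s-finite, although its values are $\sigma$-finite (Proposition~\ref{pointwise}). If a Lusin set or a Sierpi\'nski set exists, then the hypothesis of strength may be dropped from Corollary~\ref{no-strong} (Theorem~\ref{no-relative}).
\item S-finite kernels descend along the quotient by a Borel equivalence relation if and only if the relation is smooth (Corollary~\ref{dichotomy}). The s-finite kernels between analytic spaces form the Kleisli category of a relative monad with values in quasi-Borel spaces (Theorem~\ref{analytic}).
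\end{itemize}

\subsection{Outline of the paper}

Section~\ref{sec:monads} recalls the relationship between relative monads and loose-monads, and introduces the loose-monad of s-finite kernels. Section~\ref{sec:dst} collects the descriptive set theory we need, and introduces the kernel underlying most of our counterexamples. Each of the remaining sections treats one choice of $j$: the identity on $\Meas$ in Section~\ref{sec:meas}; the inclusion of standard Borel spaces into $\Meas$ in Section~\ref{sec:sbs}; and the inclusion of analytic spaces into quasi-Borel spaces in Section~\ref{sec:ana}.

\subsection{Deferrals}

Theorem~\ref{no-relative}, which concerns relative monads without a strength, has a set-theoretic hypothesis. This hypothesis follows from the continuum hypothesis, and we do not know whether it can be removed. All of our other results, including the answer to Staton's question, are unconditional theorems of ZFC.

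\subsection{Related work}

The monads for s-finite kernels of which we are aware are obtained by leaving $\Meas$. One may pass to a category of presheaves, by a general construction of Power~\cite{Pow06}. Alternatively, one may pass to the quasi-Borel spaces of Heunen, Kammar, Staton, and Yang~\cite{HKSY17}. These carry a commutative monad whose Kleisli morphisms between standard Borel spaces are the s-finite kernels~\cite{SKV18,VO18}. Theorem~\ref{analytic} extends the latter representation to analytic spaces, in the form of a relative monad, while Corollary~\ref{no-strong} shows that a change of category was unavoidable.

The representation theorem we use is \cite[Theorem~4.22]{AM24}, which reconciles the relative monads of Altenkirch, Chapman, and Uustalu~\cite{ACU15} with the $j$-monads of Diers~\cite{Die75}.

Several of our measure-theoretic arguments adapt classical ones. The obstruction in Lemma~\ref{ergodic} goes back to Vitali, and is familiar from the study of countable dense random sets~\cite{Ken00}. The final step of Theorem~\ref{strong} is in the spirit of Aumann's proof that evaluation of measurable functions cannot be made measurable~\cite{Aum61}. Backs, Jackson, and Mauldin~\cite{BJM15} constructed $\sigma$-finite disintegrations that are not uniformly $\sigma$-finite, assuming the continuum hypothesis. Proposition~\ref{pointwise} needs no such assumption, but concerns kernels, for which the measurability requirement is weaker than for disintegrations. Finally, our descent theorem adapts the proofs of the Montgomery--Novikov theorem and of uniformisation for sets with large sections~\cite[16.1 and 18.6]{Kec95}.

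\section{Loose-monads and relative monads}
\label{sec:monads}

We need only ordinary categories, and recall the relevant part of \cite{AM24} in that setting. Composition is written in diagrammatic order, so that $f \dc g$ denotes $f$ followed by $g$.

\subsection{Representable loose-monads}

\begin{definition}[{\cite[Definition~2.16]{AM24}}]
A \emph{loose-monad} on a category $\A$ comprises
\begin{enumerate}
\item a distributor $P \colon \A^{\mathrm{op}} \times \A \to \Set$, the \emph{carrier};
\item a natural family of functions $\A(X, Y) \to P(X, Y)$, the \emph{unit};
\item a natural family of functions $P(X, Y) \times P(Y, Z) \to P(X, Z)$, the \emph{multiplication},
\end{enumerate}
subject to associativity and unit laws. Equivalently, it is a category with hom-sets $P(X, Y)$, equipped with an identity-on-objects functor from $\A$.
\end{definition}

\begin{definition}[{\cite[Definition~2.1]{ACU15}}]
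Let $j \colon \A \to \E$ be a functor, the \emph{root}. A \emph{$j$-relative monad} (or \emph{$j$-monad}) $T$ comprises
\begin{enumerate}
\item an object $tX$ of $\E$ for each object $X$ of $\A$;
\item a morphism $\eta_X \colon jX \to tX$ for each $X$;
\item a morphism $f^\dag \colon tX \to tY$ for each $f \colon jX \to tY$,
\end{enumerate}
satisfying $\eta_X \dc f^\dag = f$, $\eta_X^\dag = 1_{tX}$, and $(f \dc g^\dag)^\dag = f^\dag \dc g^\dag$.
\end{definition}

The assignment $t$ extends to a functor. Monads relative to an identity are ordinary monads, and a monad on $\E$ restricts to a $j$-monad for every $j$. Each $j$-monad $T$ has a Kleisli category, which is a loose-monad $\E(j, T)$ on $\A$ with carrier $\E(j{-}, t{-})$ and multiplication $(f, g) \mapsto f \dc g^\dag$. We say that $T$ \emph{represents} a loose-monad $P$ if $\E(j, T) \cong P$ as loose-monads.

Recall that $j$ is \emph{dense} if the functor $V \mapsto \E(j{-}, V)$ from $\E$ to presheaves on $\A$ is fully faithful.

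\begin{theorem}[{\cite[Theorem~4.22]{AM24}}]
\label{representation}
Let $j \colon \A \to \E$ be dense and let $t \colon \A \to \E$ be a functor. Then $T \mapsto \E(j, T)$ is a bijection between the $j$-monads with underlying functor $t$ and the loose-monads with carrier $\E(j{-}, t{-})$.
\end{theorem}

\subsection{Kernels}

Measures take values in $[0, \infty]$, and $0 \cdot \infty = 0$. We write $\delta_x$ for the Dirac measure at $x$. Countable sets carry the discrete $\sigma$-algebra, and $\Sbs$ denotes the full subcategory of $\Meas$ spanned by the standard Borel spaces.

\begin{definition}
A \emph{kernel} $k \colon X \kto Y$ assigns a measure $k(x)$ on $Y$ to each $x \in X$, in such a way that $x \mapsto k(x)(B)$ is measurable for each measurable $B \subseteq Y$. It is \emph{bounded} if $\sup_x k(x)(Y) < \infty$, and is \emph{s-finite} if it is a countable sum of bounded kernels. The composite of $k \colon X \kto Y$ and $l \colon Y \kto Z$ is given by
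\[(k \dc l)(x)(B) := \int_Y l(y)(B) \; k(x)(dy).\]
\end{definition}

Composition preserves countable sums in each variable, and bounded kernels are closed under composition. Thus measurable spaces and s-finite kernels form a category $\sfKer$ (cf.~\cite{Sta17}). A measurable map $f$ induces the kernel $x \mapsto \delta_{fx}$. We obtain a loose-monad $\SK$ on $\Meas$, for which $\SK(X, Y)$ is the set of s-finite kernels $X \kto Y$. Its restriction to a full subcategory $\A$ is denoted by $\SK_\A$.

The elements of $\SK(1, Y)$ are the \emph{s-finite measures} on $Y$. The elements of $\SK(X, 1)$ are all the measurable functions $X \to [0, \infty]$. A nonzero s-finite measure $\sum_n m_n$, with each $m_n$ finite, has the same null sets as the probability measure obtained by normalising
\begin{equation}
\label{normalise}
\sum_n 2^{-n} \frac{m_n}{1 + m_n(Y)}.
\end{equation}
We shall also use the following standard fact. If $k \colon X \kto Y$ is s-finite and $f \colon W \times Y \to [0, \infty]$ is measurable, then $(w, x) \mapsto \int f(w, y) \, k(x)(dy)$ is measurable. (For bounded $k$ this follows by a monotone class argument, and in general by summation.)

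\subsection{Monads of measures}

A relative monad representing $\SK_\A$ is determined up to the choice of $\sigma$-algebras. The following notion makes this precise, and will also allow us to treat other classes of measures.

\begin{definition}
Let $j \colon \A \hookrightarrow \Meas$ be a full subcategory containing $\Sbs$. A \emph{monad of measures} on $\A$ is a $j$-monad $T$ such that, for all $X, Y \in \A$,
\begin{enumerate}
\item the underlying set of $tY$ is a set of measures on $Y$;
\item every measurable map $k \colon X \to tY$ is a kernel;
\item $\eta_X(x) = \delta_x$, and $k^\dag(m) = m \dc k$ for every such $k$ and every $m \in tX$.
\end{enumerate}
\end{definition}

\begin{example}
The probability measures and the subprobability measures each form a monad of measures on $\Meas$. In both cases $tY$ carries the \emph{evaluation $\sigma$-algebra}, generated by the maps $m \mapsto m(B)$.
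\end{example}

\begin{lemma}
\label{identify}
Let $j \colon \A \hookrightarrow \Meas$ be a full subcategory containing $\Sbs$.
\begin{enumerate}
\item Suppose that $\Meas(X, W) \cong \SK(X, Y)$ naturally in $X \in \A$. Then the points of $W$ may be identified with the s-finite measures on $Y$, in such a way that a function $X \to W$ with $X \in \A$ is measurable if and only if it is an s-finite kernel.
\item Under this identification, a $j$-monad representing $\SK_\A$ is a monad of measures.
\end{enumerate}
\end{lemma}

\begin{proof}
Denote the isomorphism by $\theta$. Its component at $1$ is the required identification. Naturality with respect to a point $x \colon 1 \to X$ gives $\theta_X(f)(x) = \theta_1(fx)$, so that $\theta_X$ becomes the identity. This proves (1). For (2), preservation of the unit gives $\eta_X(x) = \delta_x$, and preservation of the multiplication of $m \colon 1 \to tX$ and $k \colon X \to tY$ gives $k^\dag(m) = m \dc k$.
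\end{proof}

\section{Descriptive set theory}
\label{sec:dst}

\subsection{Classical results}

Denote by $C := (\mathbb Z/2)^\N$ the Cantor group, with its Haar probability measure, and by $\Lambda \subseteq C$ the countable subgroup of finitely supported sequences. A subset of $C$, or a function or kernel defined on $C$, is \emph{invariant} if it is invariant under translation by $\Lambda$.

A subset of a standard Borel space is \emph{analytic} if it is the image of a standard Borel space under a Borel map. A Borel equivalence relation on a standard Borel space $Z$ is \emph{smooth} if its classes are the nonempty fibres of a Borel map $Z \to \R$. We use the following results; for the first five, see \cite{Kec95}.

\begin{enumerate}
\item[(D1)] (Zero--one laws.) An invariant Borel subset of $C$ is either null or conull, and is either meagre or comeagre.
\item[(D2)] (Lusin separation.) If $A$ and $A'$ are disjoint analytic sets, then some Borel set contains $A$ and is disjoint from $A'$.
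\item[(D3)] (Perfect set theorem.) An uncountable analytic subset of $C$ contains a homeomorphic copy of~$C$.
\item[(D4)] A Borel subset of a Polish space admits a Polish topology that refines the subspace topology and has the same Borel sets.
\item[(D5)] (Lusin--Novikov.) If $Z$ is standard Borel, then a Borel subset of $Z \times C$ with countable sections over $Z$ is a countable disjoint union of graphs of Borel maps defined on Borel subsets of $Z$.
\item[(D6)] (Harrington--Kechris--Louveau~\cite{HKL90}.) If $\sim$ is a non-smooth Borel equivalence relation on a standard Borel space $Z$, then there is a Borel map $e \colon C \to Z$ such that $ex \sim ey$ if and only if $x - y \in \Lambda$.
\end{enumerate}

\subsection{The coset kernel}

\begin{definition}
The \emph{coset kernel} is the s-finite kernel $c \colon C \kto C$ defined by $c(x) := \sum_{q \in \Lambda} \delta_{x + q}$.
\end{definition}

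The coset kernel is invariant, while its summands are not. The following lemma shows that no other choice of summands repairs this.

\begin{lemma}
\label{ergodic}
\leavevmode
\begin{enumerate}
\item No countable family of invariant Borel subsets of $C$ separates the cosets of $\Lambda$.
\item The coset kernel is not a countable sum of invariant bounded kernels.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), by (D1) we may replace each set in the family by its complement if necessary, so that all are conull. Their intersection is conull, and so contains two distinct cosets.

For (2), suppose that $c = \sum_n k_n$ with each $k_n$ invariant and bounded. The sets $\{x \mid k_n(x)(B) < r\}$, for $B$ clopen and $r$ rational, form a countable family of invariant Borel sets. A finite measure on $C$ is determined by its values on clopen sets. Hence, if this family does not separate $x$ from $y$, then $k_n(x) = k_n(y)$ for all $n$. In that case $c(x) = c(y)$, and so $x + \Lambda = y + \Lambda$. This contradicts (1).
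\end{proof}

\section{Monads on measurable spaces}
\label{sec:meas}

We first take the root to be the identity on $\Meas$. By Theorem~\ref{representation} and the Yoneda lemma, $\SK$ is represented by a monad if and only if each presheaf $\SK({-}, Y)$ is representable. A representable presheaf sends colimits to limits, and Lemma~\ref{ergodic} states that $\SK({-}, C)$ fails to do so for the quotient $C \to C/\Lambda$. Thus $\SK$ is not represented by a monad. In this section, we sharpen this observation in two ways: we find all the spaces at which $\SK$ is representable, and we rule out equivalences that do not respect the inclusion of $\Meas$.

\subsection{Representability}

For a measurable space $Y$, denote by $Y^{(\N)}$ the quotient of $Y^\N$ by the permutations of $\N$, with the quotient $\sigma$-algebra. It is the colimit in $\Meas$ of the permutation action. The s-finite kernel $Y^\N \kto Y$ given by $(y_n)_n \mapsto \sum_n \delta_{y_n}$ is unchanged by permutations, and so induces a kernel
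\[s_Y \colon Y^{(\N)} \kto Y.\]
Denote by $\infty_Y$ the measure on $Y$ that takes the value $\infty$ on every nonempty measurable set.

\begin{lemma}
\label{generic}
For each nonempty measurable space $Y$, there is a probability measure $\gamma$ on $Y^{(\N)}$ such that $\gamma \dc s_Y = \infty_Y$.
\end{lemma}

\begin{proof}
Give $Y$ the discrete topology and $Y^\N$ the product topology. The latter is completely metrisable, so satisfies the Baire category theorem. The generators of the product $\sigma$-algebra are open, so every measurable subset of $Y^\N$ has the Baire property.

Let $A \subseteq Y^\N$ be measurable and closed under permutations. Suppose that neither $A$ nor its complement is meagre. Then $A$ is comeagre in some nonempty basic open set $O$, and meagre in another such set $O'$. Each of $O$ and $O'$ constrains finitely many coordinates, so $\pi O \cap O' \neq \varnothing$ for some permutation $\pi$. The set $A = \pi A$ is both meagre and comeagre in $\pi O \cap O'$, which is impossible.

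Consequently, there is a probability measure $\gamma$ on $Y^{(\N)}$ taking the value $1$ on the measurable sets with comeagre preimage, and $0$ on the others. If $B \subseteq Y$ is measurable and nonempty, then the sequences with infinitely many terms in $B$ form a dense $G_\delta$ set. Hence $s_Y({-})(B) = \infty$ holds $\gamma$-almost everywhere.
\end{proof}

\begin{theorem}
\label{representable}
For a measurable space $Y$, the following are equivalent.
\begin{enumerate}
\item The presheaf $\SK({-}, Y)$ on $\Meas$ is representable.
\item The kernel $s_Y$ is s-finite.
\item The measure $\infty_Y$ is s-finite.
\item The $\sigma$-algebra of $Y$ is generated by a countable partition.
\end{enumerate}
\end{theorem}

\begin{proof}
All four conditions hold when $Y$ is empty, so assume that it is not.

(1) $\Rightarrow$ (2). The presheaf sends the colimit $Y^{(\N)}$ to a limit. Hence the kernel $(y_n)_n \mapsto \sum_n \delta_{y_n}$ factors through an s-finite kernel on $Y^{(\N)}$, which is necessarily $s_Y$.

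(2) $\Rightarrow$ (3). By Lemma~\ref{generic}, $\infty_Y$ is a composite of s-finite kernels.

(3) $\Rightarrow$ (4). By \eqref{normalise}, there is a probability measure $\mu$ on $Y$ whose only measurable null set is empty. For $y \in Y$, the infimum of $\mu$ over the measurable sets containing $y$ is attained by a countable intersection $A_y$ of such sets. If $B$ is measurable and contains $y$, then $A_y \setminus B$ is null, and so $A_y \subseteq B$. Applying this also to complements, we see that every measurable set either contains $A_y$ or is disjoint from it. The distinct sets $A_y$ therefore partition $Y$, and every measurable set is a union of them. Each has positive measure, so there are countably many.

(4) $\Rightarrow$ (1). Let $(A_i)_{i \in I}$ be the partition, and choose $y_i \in A_i$. Every kernel $k \colon X \kto Y$ has the form $k(x) = \sum_i f_i(x) \delta_{y_i}$ for unique measurable functions $f_i \colon X \to [0, \infty]$, and every kernel of this form is s-finite. Thus $\SK({-}, Y)$ is represented by $[0, \infty]^I$.
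\end{proof}

One might instead hope for a monad of s-finite measures having more Kleisli morphisms than the s-finite kernels. This too is impossible.

\begin{corollary}
There is no monad of measures $T$ on $\Meas$ for which each $tY$ is the set of s-finite measures on $Y$, and each s-finite kernel $X \kto Y$ between standard Borel spaces is a measurable map $X \to tY$. In particular, the s-finite measures with their evaluation $\sigma$-algebras do not form a monad of measures.
\end{corollary}

\begin{proof}
Given such a monad, the map $(y_n)_n \mapsto \sum_n \delta_{y_n}$ from $C^\N$ to $tC$ is measurable, and hence so is $s_C \colon C^{(\N)} \to tC$. Then $tC$ contains $s_C^\dag(\gamma) = \infty_C$, which is not s-finite by Theorem~\ref{representable}.
\end{proof}

\subsection{Kleisli categories}

An equivalence between $\sfKer$ and a Kleisli category need not be the identity on objects, nor send measurable maps to their Dirac kernels. Nevertheless, enough of this structure may be recovered for Lemma~\ref{ergodic} to apply.

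\begin{theorem}
\label{not-kleisli}
No essentially surjective functor $\Meas \to \sfKer$ has a right adjoint. Consequently, $\sfKer$ is not equivalent to the Kleisli category of any monad on $\Meas$.
\end{theorem}

\begin{proof}
The second statement follows from the first, because a Kleisli inclusion is an essentially surjective left adjoint. Suppose that $F \colon \Meas \to \sfKer$ is essentially surjective and has a right adjoint $U$. The points $x \colon 1 \to X$ of a measurable space are jointly epic, and left adjoints preserve jointly epic families. Hence the kernels $Fx \colon F1 \kto FX$ are jointly epic.

First, we show that $F1 \cong 1$. Choose $X$ with $FX \cong 1$. Since $1$ has distinct endomorphisms in $\sfKer$, joint epicity implies that neither $X$ nor $F1$ is empty. Thus $1$ is a retract of $X$, and so $F1$ is a retract of $1$. Explicitly, there are a measurable function $i \colon F1 \to [0, \infty]$ and an s-finite measure $r$ on $F1$ such that $i(a) \cdot r = \delta_a$ for all $a \in F1$. Taking total masses, we find that $0 < r(F1) < \infty$ and that $i$ is constant at $1/r(F1)$. Hence $r \dc i$ is also the identity. Replacing $F$ by an isomorphic functor, we may assume that $F1 = 1$.

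Second, for each $X$, the image under $F$ of the map $X \to 1$ is now a measurable function $w_X \colon FX \to [0, \infty]$, and each $Fx$ is a measure on $FX$. By functoriality,
\begin{equation}
\label{weight}
\int w_X \, d(Fx) = 1 \qquad (x \in X).
\end{equation}
Let $N$ be the zero set of $w_X$. By \eqref{weight}, each $Fx$ gives positive measure to the complement of $N$. Consider the two functions that equal $\infty$ outside $N$, and equal $0$ and $1$ respectively on $N$. Both have infinite integral against every $Fx$, so they coincide by joint epicity. Thus $w_X$ is everywhere positive.

Third, choose $X$ and an isomorphism $\phi \colon FX \kto C$. The measures $m_x := Fx \dc \phi$ on $C$ are jointly epic, and the function $w := \phi^{-1} \dc w_X$ satisfies $\int w \, dm_x = 1$. Fix $z \in C$, and consider the two functions that equal $\infty$ away from $z$, and equal $1$ and $2$ respectively at $z$. For some $x_z \in X$, their integrals against $m_{x_z}$ differ. This forces $m_{x_z} = a \delta_z$ with $0 < a < \infty$, and then $w(z) = 1/a$. Thus $w$ takes values in $(0, \infty)$, and $z \mapsto w(z) \delta_z$ is an automorphism of $C$ in $\sfKer$. Postcomposing $\phi$ by this automorphism, we may assume that
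\begin{equation}
\label{dirac}
Fx_z \dc \phi = \delta_z \qquad (z \in C).
\end{equation}

Finally, let $g \colon X \to UC$ be the transpose of $\phi \dc c \colon FX \kto C$, and let $\varepsilon \colon FUC \kto C$ be the counit. Setting $k := \phi^{-1} \dc Fg \colon C \kto FUC$, we have $c = k \dc \varepsilon$. By \eqref{dirac},
\[k(z) = Fx_z \dc Fg = F(g x_z).\]
The point $g x_z \colon 1 \to UC$ is the transpose of $Fx_z \dc \phi \dc c = c(z)$, so depends only on the coset of $z$. Hence $k$ is invariant. Since $w_{UC}$ is everywhere positive, $FUC$ is partitioned by the sets
\[A_0 := \{w_{UC} \geq 1\}, \qquad A_n := \{1/(n + 1) \leq w_{UC} < 1/n\} \quad (n \geq 1).\]
By \eqref{weight}, $k(z)(A_n) \leq n + 1$ for all $z$. Thus $k$ is the sum of the invariant bounded kernels $k_n(z) := k(z)({-} \cap A_n)$. Write $\varepsilon = \sum_i \varepsilon_i$ with each $\varepsilon_i$ bounded. Then $c = \sum_{n, i} k_n \dc \varepsilon_i$ is a countable sum of invariant bounded kernels, contradicting Lemma~\ref{ergodic}.
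\end{proof}

\section{Monads relative to standard Borel spaces}
\label{sec:sbs}

The spaces $C/\Lambda$ and $C^{(\N)}$ are not standard Borel, whereas the types of a first-order probabilistic language usually are. For such a language, it would be enough to have a monad on $\Meas$ with the correct Kleisli morphisms between standard Borel spaces. Any such monad restricts to a relative monad representing $\SK_\Sbs$. Accordingly, in this section $j$ denotes the inclusion $\Sbs \hookrightarrow \Meas$.

\subsection{Strong relative monads}

To interpret terms with free variables, the extension operator must admit parameters. We need only the following part of the notion of strength for a relative monad~\cite{Uus10}.

\begin{definition}
\label{def-strong}
Let $T$ be a monad relative to a full subcategory of $\Meas$ containing $\Sbs$. We call $T$ \emph{strong} if, for all standard Borel spaces $X, Y, Z$ and each measurable $f \colon X \times Y \to tZ$, the following function is measurable.
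\[X \times tY \to tZ, \qquad (x, m) \mapsto f(x, {-})^\dag(m)\]
\end{definition}

\begin{remark}
A monad on $\Meas$ with a strength $\sigma \colon X \times tY \to t(X \times Y)$, and in particular a commutative monad, is strong in this sense. Indeed, naturality with respect to $x \colon 1 \to X$ and the unit law for $\sigma$ show that $\sigma(x, {-})$ is the image under $t$ of the map $y \mapsto (x, y)$. The function in Definition~\ref{def-strong} is therefore $\sigma \dc f^\dag$.
\end{remark}

\begin{lemma}
\label{separates}
Let $T$ be a monad of measures on $\A$. For each $Y \in \A$, the measurable subsets of $tY$ separate points.
\end{lemma}

\begin{proof}
Suppose that distinct measures $m, m' \in tY$ are not separated. The function $C \to tY$ equal to $m$ on a non-Borel set and to $m'$ elsewhere is then measurable, but is not a kernel.
\end{proof}

\begin{theorem}
\label{strong}
Let $T$ be a strong monad of measures on $\A$, and suppose that $t\N$ contains a measure with infinite support. Then, for each $Y \in \A$, every measure in $tY$ has total mass at most $1$.
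\end{theorem}

\begin{proof}
Let $m \in t\N$ have infinite support, and suppose that some measure in $tY$ has total mass $a \in (1, \infty]$. Identify measures on $1$ with elements of $[0, \infty]$. Extending the constant map $Y \to t1$ with value $1$ shows that $a \in t1$. Kleisli composition of endomorphisms of $1$ is multiplication, so $t1$ contains every power of $a$.

Choose positive integers $d_n$ such that $a^{d_n} \cdot m\{n\} \geq 1$ for each $n$ in the support of $m$. The map $\N \to t1$ given by $n \mapsto a^{d_n}$ is measurable, and its extension sends $m$ to $\infty$. Thus $\infty \in t1$. The extension of $m \colon 1 \to t\N$ sends $\infty$ to $\infty \cdot m$, which therefore lies in $t\N$.

Choose a function $q \colon \N \to \Lambda$ mapping the support of $m$ onto $\Lambda$. Apply Definition~\ref{def-strong} to the map $C \times \N \to tC$ given by $(x, n) \mapsto \delta_{x + q(n)}$, and fix the second argument at $\infty \cdot m$. We obtain an invariant measurable map
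\[c_\infty \colon C \to tC, \qquad c_\infty(x) = \infty \cdot c(x).\]
Now apply Definition~\ref{def-strong} to the map $C \times C \to t\{0, 1\}$ that takes the value $\delta_1$ on the diagonal and $\delta_0$ elsewhere. We obtain a measurable map $H \colon C \times tC \to t\{0, 1\}$ satisfying
\[
H(x, c_\infty(y)) =
\begin{cases}
\infty \cdot \delta_0 + \infty \cdot \delta_1 & \text{if } x - y \in \Lambda, \\
\infty \cdot \delta_0 & \text{otherwise.}
\end{cases}
\]
By Lemma~\ref{separates}, some measurable set contains the first of these values and not the second. Its preimage is a measurable set $D \subseteq C \times tC$ such that $(x, c_\infty(y)) \in D$ if and only if $x - y \in \Lambda$.

Like every element of a product $\sigma$-algebra, $D$ belongs to the $\sigma$-algebra generated by countably many measurable rectangles $B_i \times M_i$. Suppose that none of the sets $c_\infty^{-1}(M_i)$ separates $y$ from $y'$. Then none of these rectangles separates $(y, c_\infty(y))$ from $(y, c_\infty(y'))$. The first pair lies in $D$, hence so does the second, and thus $y - y' \in \Lambda$. The invariant Borel sets $c_\infty^{-1}(M_i)$ therefore separate the cosets of $\Lambda$, contradicting Lemma~\ref{ergodic}.
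\end{proof}

The bound is attained by the monad of subprobability measures, which is strong. Since the theorem places no restriction on the measures in $T$, nothing is gained by replacing the s-finite measures with a larger class.

\begin{corollary}
\label{no-strong}
No strong $j$-monad represents $\SK_\Sbs$. In particular, no strong monad on $\Meas$ restricts to a $j$-monad representing $\SK_\Sbs$.
\end{corollary}

\begin{proof}
By Lemma~\ref{identify}, such a $j$-monad would be a strong monad of measures containing the counting measure on $\N$. This contradicts Theorem~\ref{strong}.
\end{proof}

\subsection{Relative monads without strength}

Without a strength, we must exhibit a measurable family of s-finite measures that is indexed by a standard Borel space and is not an s-finite kernel. We do so using a partition of a standard Borel space into $\aleph_1$ Borel sets, the existence of which is classical.

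\begin{lemma}
\label{partition}
There are a standard Borel space $X$ and a surjection $\rho \colon X \to \omega_1$ such that the preimage of every countable or cocountable subset of $\omega_1$ is Borel.
\end{lemma}

\begin{proof}
Choose distinct points $(a_\alpha)_{\alpha < \omega_1}$ of $C$ and set $X := C^\N$. Let $\rho(x)$ be the least $\alpha$ for which $a_\alpha$ is not a term of $x$. Each fibre $\rho^{-1}(\alpha)$ is defined by countably many Borel conditions. It is nonempty, since it contains any sequence with range $\{a_\beta \mid \beta < \alpha\} \cup \{a_{\alpha + 1}\}$.
\end{proof}

\begin{lemma}
\label{atoms}
Let $X$ be standard Borel and let $k \colon X \kto C$ be s-finite. Then the set
\[\mathrm{At}(k) := \{y \in C \mid k(x)\{y\} > 0 \text{ for some } x \in X\}\]
is either countable or contains a homeomorphic copy of $C$.
\end{lemma}

\begin{proof}
The function $(y, x) \mapsto k(x)\{y\}$ is obtained by integrating the indicator function of the diagonal against $k$, so is Borel. Hence $\mathrm{At}(k)$ is analytic, and (D3) applies.
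\end{proof}

\begin{proposition}
\label{pointwise}
There is a kernel $k$ between standard Borel spaces such that each measure $k(x)$ is $\sigma$-finite, but $k$ is not s-finite. Consequently, the s-finite measures on $C$ with the evaluation $\sigma$-algebra do not represent $\SK({-}, C)$ on $\Sbs$.
\end{proposition}

\begin{proof}
Choose distinct points $(r_\beta)_{\beta < \omega_1}$ of a Bernstein set in $C$, so that $\{r_\beta \mid \beta < \omega_1\}$ contains no copy of $C$. With $\rho \colon X \to \omega_1$ as in Lemma~\ref{partition}, define
\[k(x) := \sum_{\beta < \rho(x)} \delta_{r_\beta}.\]
This is the counting measure on a countable set, so is $\sigma$-finite. For a Borel set $B \subseteq C$, the number of $\beta < \alpha$ with $r_\beta \in B$ is a nondecreasing function $\omega_1 \to \N \cup \{\infty\}$ of $\alpha$. Such a function is constant outside a countable set. Hence $x \mapsto k(x)(B)$ is Borel, and $k$ is a kernel. Since $\mathrm{At}(k) = \{r_\beta \mid \beta < \omega_1\}$, Lemma~\ref{atoms} shows that $k$ is not s-finite.
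\end{proof}

To exclude every other $\sigma$-algebra, we use a special set of points. An uncountable subset of $C$ is a \emph{Lusin set} if it meets each meagre set in a countable set, and is a \emph{Sierpi\'nski set} if it meets each null set in a countable set. Both kinds exist under the continuum hypothesis.

\begin{theorem}
\label{no-relative}
Suppose that there exists a Lusin set or a Sierpi\'nski set. Then there is no measurable space $W$ for which $\Meas(X, W) \cong \SK(X, C)$ naturally in $X \in \Sbs$. In particular, no $j$-monad represents $\SK_\Sbs$.
\end{theorem}

\begin{proof}
Let $L$ be such a set, and suppose that $W$ exists. Identify the points of $W$ with the s-finite measures on $C$, as in Lemma~\ref{identify}. Choose distinct points $(r_\alpha)_{\alpha < \omega_1}$ of $L$. With $\rho \colon X \to \omega_1$ as in Lemma~\ref{partition}, define $k \colon X \to W$ by $k(x) := c(r_{\rho(x)})$.

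Let $M \subseteq W$ be measurable. The coset kernel is s-finite, so is a measurable map $C \to W$. Thus $c^{-1}(M)$ is an invariant Borel set. By (D1) and the choice of $L$, the set $\{\alpha \mid c(r_\alpha) \in M\}$ is countable or cocountable. Its preimage under $\rho$ is $k^{-1}(M)$, which is therefore Borel. Hence $k$ is measurable, and so is an s-finite kernel.

The set $\mathrm{At}(k)$ is uncountable and is contained in $L + \Lambda$. By Lemma~\ref{atoms}, it contains a copy of $C \cong C \times C$, and hence uncountably many disjoint copies of $C$. All but countably many of these are both null and nowhere dense; let $K$ be one that is. For each $q \in \Lambda$, the set $K \cap (L + q)$ is countable. These sets cover $K$, which is a contradiction.
\end{proof}

\section{Monads relative to analytic spaces}
\label{sec:ana}

The failure of representability in Section~\ref{sec:meas} was a failure of descent: an invariant s-finite kernel need not be a sum of invariant bounded kernels. We now show that, among quotients by Borel equivalence relations, this happens only for the non-smooth ones. A Borel surjection need not have a Borel section, so we cannot simply choose a decomposition over one point of each fibre. Instead, we select a dominating probability measure by a procedure that depends only on the fibre.

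\subsection{Measure classes}

Denote by $\Prob$ the compact metrisable space of probability measures on $C$, with the weak topology. Its Borel $\sigma$-algebra is the evaluation $\sigma$-algebra~\cite[17.24]{Kec95}. We write $\nu \ll \mu$ for absolute continuity, and $\nu \approx \mu$ if $\nu$ and $\mu$ have the same null sets. Both relations are Borel, since the $\epsilon$--$\delta$ criterion for absolute continuity may be tested on clopen sets. The total variation metric
\[d(\mu, \nu) := \sup \{|\mu(B) - \nu(B)| \mid B \subseteq C \text{ clopen}\}\]
is a Borel function, and induces a topology finer than the weak topology.

For $\mu \in \Prob$, define $L(\mu) := \{\nu \in \Prob \mid \nu \ll \mu\}$, with the metric $d$. Taking densities identifies it with a closed subset of $L^1(\mu)$, up to a factor of $2$ in the metric. Thus $L(\mu)$ is complete and separable. As a metric space, it depends only on the null sets of $\mu$.

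\begin{lemma}
\label{category}
\leavevmode
\begin{enumerate}
\item The set $\{\nu \mid \nu \approx \mu\}$ is comeagre in $L(\mu)$.
\item Let $Z$ be standard Borel, let $z \mapsto \mu_z$ be a Borel map $Z \to \Prob$, and let $W \subseteq Z \times \Prob$ be Borel. Then the set of $z$ for which $W_z \cap L(\mu_z)$ is nonmeagre in $L(\mu_z)$ is Borel.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the set in question is the intersection over $n \geq 1$ of the sets $G_n$ of densities $h$ with $\mu\{h = 0\} < 1/n$. Each $G_n$ is dense, since it contains $(1 - \epsilon) h + \epsilon$ for every density $h$ and $0 < \epsilon < 1$. To see that it is open, let $h \in G_n$, and choose $\epsilon, \epsilon' > 0$ with $\mu\{h < \epsilon\} < 1/n - \epsilon'$. If $\|h - h'\|_1 < \epsilon \epsilon'$, then
\[\mu\{h' = 0\} \leq \mu\{h < \epsilon\} + \mu\{|h - h'| \geq \epsilon\} < 1/n.\]

For (2), enumerate the locally constant functions $C \to \mathbb Q_{> 0}$ as $(f_i)_{i \in \N}$, and let $\mu_z^i$ be the normalisation of $f_i \cdot \mu_z$. The maps $z \mapsto \mu^i_z$ are Borel, and their values at $z$ are dense in $L(\mu_z)$. For rational $r > 0$, let $B_z(i, r)$ be the open ball in $L(\mu_z)$ with centre $\mu_z^i$ and radius $r$. Define
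\[N(W, i, r) := \{z \mid W_z \cap B_z(i, r) \text{ is nonmeagre in } L(\mu_z)\}.\]
Let $\mathcal W$ be the class of Borel sets $W$ for which every $N(W, i, r)$ is Borel. Since $B_z(i, 2) = L(\mu_z)$, it suffices to show that $\mathcal W$ contains all Borel sets.

Let $A \subseteq Z$ be Borel and let $O \subseteq \Prob$ be weakly open. By the Baire category theorem, $z \in N(A \times O, i, r)$ if and only if $z \in A$ and there is an $i'$ with $\mu_z^{i'} \in O$ and $d(\mu_z^i, \mu_z^{i'}) < r$. Thus $A \times O \in \mathcal W$. The class $\mathcal W$ is closed under countable unions, which are preserved by $N({-}, i, r)$. Finally, let $W \in \mathcal W$ have complement $W'$. The set $W_z \cap L(\mu_z)$ is Borel in $L(\mu_z)$, so has the Baire property. Hence $z \in N(W', i, r)$ if and only if there are $i'$ and $r'$ such that
\[d(\mu_z^i, \mu_z^{i'}) + r' < r \qquad \text{and} \qquad z \notin N(W, i', r').\]
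Thus $W' \in \mathcal W$. It follows that $\mathcal W$ is a $\sigma$-algebra containing a generating family for the Borel sets.
\end{proof}

\subsection{Descent}

\begin{theorem}
\label{descent}
Let $p \colon Z \to X$ be a Borel map between standard Borel spaces, and let $Y$ be any subset of $C$, with the subspace $\sigma$-algebra. Every s-finite kernel $k \colon Z \kto Y$ that is constant on the fibres of $p$ is a countable sum of bounded kernels that are constant on the fibres of $p$.
\end{theorem}

\begin{proof}
We may assume that $Y = C$. Indeed, let $k'$ be the composite of $k$ with the inclusion $Y \subseteq C$. A measure $m \leq k'(z)$ vanishes on the Borel sets disjoint from $Y$, so defines a measure $B \cap Y \mapsto m(B)$ on $Y$. Thus a decomposition of $k'$ yields one of $k$. We may also assume that $k(z) \neq 0$ for all $z$, since the set on which $k$ vanishes is Borel and is a union of fibres.

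Write $k = \sum_n k_n$ with each $k_n$ bounded. Normalising \eqref{normalise} gives a Borel map $z \mapsto \mu_z$ into $\Prob$ such that $\mu_z \approx k(z)$. In particular, $L(\mu_z)$ depends only on $pz$. We shall construct a Borel map $z \mapsto \nu_z$ such that $\nu_z \approx \mu_z$, and such that $\nu_z$ itself depends only on $pz$.

The following subsets of $X \times \Prob$ are analytic, and are disjoint because $k$ is constant on fibres.
\[\{(pz, \nu) \mid z \in Z,\ \nu \approx \mu_z\} \qquad\qquad \{(pz, \nu) \mid z \in Z,\ \nu \not\approx \mu_z\}\]
By (D2), there is a Borel set $R \subseteq X \times \Prob$ such that $R_{pz} = \{\nu \mid \nu \approx \mu_z\}$ for all $z$. Fix a Polish topology on $X$ generating its $\sigma$-algebra. By (D4), $R$ has a Polish topology that refines the product topology and has the same Borel sets. Choose a complete metric and a base $(O_n)_{n \in \N}$ for this topology.

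Call an open set $O \subseteq R$ \emph{$z$-large} if its section $O_{pz}$ is nonmeagre in $L(\mu_z)$. This condition depends only on $pz$. By Lemma~\ref{category}, $R$ is $z$-large for every $z$, and the set of $z$ for which a given $O$ is $z$-large is Borel. For $i \geq 0$, define $n_i(z)$ recursively to be the least $n$ such that
\begin{enumerate}
\item $O_n$ is $z$-large;
\item $O_n$ has diameter at most $2^{-i}$;
\item if $i > 0$, the closure of $O_n$ is contained in $O_{n_{i - 1}(z)}$.
\end{enumerate}
Such an $n$ exists: the basic open sets satisfying (2) and (3) form a countable cover of the $z$-large set $O_{n_{i - 1}(z)}$, or of $R$ if $i = 0$. By induction, each function $n_i$ is Borel and depends only on $pz$.

By completeness, the sets $O_{n_i(z)}$ shrink to a point of $R$. Each of them contains a point with first coordinate $pz$, so the limit has the form $(pz, \nu_z)$. Then $\nu_z \approx \mu_z$ by the choice of $R$, and $\nu_z$ depends only on $pz$. Choosing a point in each nonempty $O_n$ exhibits $z \mapsto \nu_z$ as a pointwise limit of Borel maps, so it is Borel.

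It remains to decompose $k$. We have $k_n(z) \ll \nu_z$ for all $n$ and $z$. Let $[y]_i \subseteq C$ be the set of sequences that agree with $y$ in the first $i$ coordinates, and define
\[h_n(z, y) := \limsup_{i \to \infty} \frac{k_n(z)([y]_i)}{\nu_z([y]_i)},\]
with $0/0 := 0$. This function is Borel, and $h_n(z, {-})$ is a density for $k_n(z)$ with respect to $\nu_z$ by the martingale convergence theorem. Setting $h := \sum_n h_n$, we have $k(z) = h(z, {-}) \cdot \nu_z$.

Densities with respect to a probability measure are unique almost everywhere, even when they take the value $\infty$: if $f$ and $f'$ are densities for the same measure, then integration shows that each set $\{f < f',\ f \leq n\}$ is null, and symmetrically. Consequently, the kernels
\[l_n(z) := \big(\min(h(z, {-}), n + 1) - \min(h(z, {-}), n)\big) \cdot \nu_z \qquad (n \geq 0)\]
depend only on $k(z)$ and $\nu_z$, and hence only on $pz$. They are bounded by $1$, and their sum is $k$.
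\end{proof}

\begin{corollary}
\label{dichotomy}
Let $\sim$ be a Borel equivalence relation on a standard Borel space $Z$, and give $Z/{\sim}$ the quotient $\sigma$-algebra. The following are equivalent.
\begin{enumerate}
\item The relation $\sim$ is smooth.
\item Every s-finite kernel $Z \kto C$ that is constant on equivalence classes factors through an s-finite kernel $Z/{\sim} \kto C$.
\end{enumerate}
\end{corollary}

\begin{proof}
The bounded kernels on $Z/{\sim}$ correspond to the bounded kernels on $Z$ that are constant on classes. Thus (1) implies (2) by Theorem~\ref{descent}.

Suppose that $\sim$ is not smooth, and let $e \colon C \to Z$ be as in (D6). For each $z \in Z$, the set $\{x \in C \mid ex \sim z\}$ is empty or a coset of $\Lambda$. Let $k(z)$ be the counting measure on this set. Then $k$ is constant on classes, and is an s-finite kernel by (D5). Moreover, $k(ex) = c(x)$ for all $x \in C$. If (2) held, then $c$ would be a countable sum of invariant bounded kernels, contradicting Lemma~\ref{ergodic}.
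\end{proof}

\subsection{The relative monad of s-finite measures}

A measurable space is \emph{analytic} if it is isomorphic to an analytic subset of $C$ with the subspace $\sigma$-algebra. Denote by $\Ana$ the full subcategory of $\Meas$ spanned by the analytic spaces. It contains $\Sbs$.

\begin{definition}[\cite{HKSY17}]
A \emph{quasi-Borel space} is a set $V$ with a set $M_V$ of functions $\R \to V$ that
\begin{enumerate}
\item contains the constant functions;
\item is closed under precomposition by Borel maps $\R \to \R$;
\item is closed under gluing along countable Borel partitions of $\R$.
\end{enumerate}
A morphism $V \to V'$ is a function that sends $M_V$ into $M_{V'}$ by postcomposition. Quasi-Borel spaces form a category $\Qbs$.
\end{definition}

From now on, $j \colon \Ana \to \Qbs$ denotes the functor that equips $X$ with $M_X := \Meas(\R, X)$. For $Y \in \Ana$, let $tY$ be the set of s-finite measures on $Y$, with $M_{tY} := \SK(\R, Y)$. This is a quasi-Borel space, because a kernel glued from countably many s-finite kernels is a countable sum of their restrictions. Pushforward of measures makes $t$ a functor $\Ana \to \Qbs$.

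\begin{theorem}
\label{analytic}
The functor $t$ underlies a $j$-monad representing $\SK_\Ana$. Thus the category of analytic spaces and s-finite kernels is the Kleisli category of a monad relative to $j \colon \Ana \to \Qbs$.
\end{theorem}

\begin{proof}
First, $j$ is dense. Let $\theta \colon \Qbs(j{-}, V) \to \Qbs(j{-}, V')$ be a natural transformation. Its component at $1$ is a function $f \colon V \to V'$, and naturality with respect to points shows that every component is postcomposition by $f$. Since $\Qbs(j\R, V) = M_V$, the component at $\R$ shows that $f$ is a morphism. It is evidently the only morphism inducing $\theta$.

By Theorem~\ref{representation}, it therefore suffices to show that $\Qbs(jX, tY) = \SK(X, Y)$ for all $X, Y \in \Ana$, the functorial actions on both sides being given by precomposition and pushforward. Every s-finite kernel is a morphism $jX \to tY$, since its composite with a measurable map $\R \to X$ is s-finite.

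Conversely, let $k \colon jX \to tY$ be a morphism. We may take $X$ and $Y$ to be analytic subsets of $C$, with $X$ nonempty. Choose a Borel map $p \colon \R \to C$ with image $X$. Then $p \dc k$ is an s-finite kernel $\R \kto Y$ that is constant on the fibres of $p$. By Theorem~\ref{descent}, it is a countable sum of bounded kernels of the form $p \dc l_n$, where each $l_n$ is a function from $X$ to measures on $Y$.

If $A \subseteq X$ has Borel preimage under $p$, then $A$ and $X \setminus A$ are disjoint analytic sets, so that $A$ is measurable in $X$ by (D2). Hence each $l_n$ is a bounded kernel $X \kto Y$. Since $p$ maps onto $X$, we conclude that $k = \sum_n l_n$ is s-finite.
\end{proof}

\end{document}
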